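\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\newtheorem{dt}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\kod}{\operatorname{kod}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\square$\bigskip}

\begin{document}
\title{Rationality of Open and Singular Complex Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Whether a compact complex surface is rational depends only on its underlying smooth manifold \cite{FQ}, \cite{OT}. But rationality is a birational notion, shared by all Zariski open subsets and all singular models of a surface. It is therefore natural to ask whether the smooth structure of a single Zariski open subset already decides it.

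We prove the following:\\
-- A smooth algebraic surface diffeomorphic to a rational one is rational, provided its links at infinity are L-spaces. This covers the smooth loci of all projective surfaces with rational singularities (Theorem \ref{A}).\\
-- For arbitrary links the same is true if the diffeomorphism extends to the boundary at infinity, apart from two explicit classes of surfaces, both of which contain counterexamples. No surface of logarithmic general type is an exception (Theorem \ref{B}).\\
-- A projective surface with arbitrary singularities which is PL homeomorphic to a rational one is rational (Corollary \ref{C}).

Surfaces are irreducible and quasi-projective over $\C$. {\sl Diffeomorphisms and homeomorphisms are required to preserve the complex orientations.} Unlike in the smooth compact case, the last two results are false without this convention. We do not settle the case in which both the diffeomorphism and the links are arbitrary; the final remark says what remains.

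\section{Completions and special surfaces}

A {\sl completion} of a smooth surface $U$ is a smooth projective surface $X$ together with a reduced nodal curve $D$, possibly empty, such that $U=X\setminus D$. Write $K$ for the canonical class of $X$, and let $N$ be a plumbing neighbourhood of $D$. The compact manifold $U^c:=X\setminus\operatorname{int}N$ is the {\sl core} of $U$, and the components of $M:=\partial N$ are the {\sl links} of $U$. The core does not depend on the completion, and its interior is diffeomorphic to $U$.

\begin{dt}
The surface $U$ is special if $D$ supports an effective nef divisor $F\ne0$ with $(K+D)\cdot F\le 0$.
\end{dt}

This does not depend on the completion either. Indeed, let $\sigma$ be the blow up of a point of $D$, with new boundary $\tilde D$. Then $\tilde K+\tilde D-\sigma^*(K+D)$ is effective and exceptional, so $F$ can be pulled back and pushed forward.

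A surface is not special if $D$ is negative definite. Nor is it special if it is of logarithmic general type, i.e.\ if $K+D$ is big.

\begin{lm}\label{special}
Let $U$ be special and not rational. Then $b_1(M)>0$, and one of the following holds:\\
{\rm (a)} $U$ is birationally ruled over a curve of positive genus.\\
{\rm (b)} $U$ maps onto an affine curve, with a complete elliptic curve as general fibre.
\end{lm}
\pf We have $K\cdot F\le -D\cdot F\le0$. If $\kod X=-\infty$, then (a) holds. Otherwise $K\cdot F\ge 0$, so $K\cdot F=D\cdot F=F^2=0$. Thus $F$ is pulled back from a divisor of canonical type on the minimal model, and it is supported on full fibres of an elliptic fibration \cite{Mu2}. As $D\cdot F=0$, the curve $D$ lies in fibres. This gives (b).

If $D\cdot F=0$, the intersection matrix of $D$ is degenerate. If $D\cdot F>0$, we are in case (a). Then $D$ cannot lie in fibres of the ruling, for $F$ would be numerically a multiple of a fibre. So $D$ has a component of positive genus. In both cases $b_1(M)>0$.
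\qed

For a component $C$ of $D$, let $g(C)$ be its geometric genus and $\beta(C)$ the number of points of its normalization lying over nodes of $D$. Then
$$(K+D)\cdot C=2g(C)-2+\beta(C)\ .$$
Call $C$ {\sl linear} if it is smooth and rational with $\beta(C)\le2$. A {\sl fork} consists of a smooth rational component $C$ with $\beta(C)=3$, its {\sl centre}, and two linear curves $C_1,C_2$ meeting $C$, with $\beta(C_i)=1$ and $C_i^2=-2$.

The completion is {\sl minimal} if no linear curve with $\beta>0$ has square $-1$. This can always be achieved by blowing down. A minimal completion is {\sl admissible} if all linear curves, other than isolated $(-1)$-curves, and all centres of forks have square $\le-2$.

Suppose that the completion is admissible. A maximal chain of linear curves attached to a non-linear curve at just one end is a {\sl twig}. A chain of linear curves, possibly empty, attached to non-linear curves at both ends is a {\sl bridge}. A twig $T$ has a determinant $d(T)\ge2$. For non-linear $C$ put
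$$\chi(C):=2-2g(C)-\beta(C)+\sum_{T\ \text{twig at}\ C}\frac1{d(T)}\ ,$$
and call $C$ {\sl hyperbolic} if $\chi(C)<0$. A connected component of $D$ is {\sl hyperbolic} if it contains a hyperbolic curve, and {\sl elementary} otherwise.

Solving the inequality $\chi(C)\ge0$ gives the list of elementary components. They are chains, cycles of rational curves, isolated elliptic curves, stars (a smooth rational curve with $\chi\ge0$ and its twigs), and pairs of forks joined by a bridge. It also shows that in a hyperbolic component every non-linear curve is either hyperbolic or the centre of a fork with $\chi=0$.

\begin{lm}\label{structure}
Let $(X,D)$ be a minimal completion of $U$.\\
1. If it is not admissible, then a linear curve or a fork supports an effective nef divisor $F$ with $(K+D)\cdot F\le0$ and $K\cdot F<0$.\\
2. If it is admissible, then $U$ is special iff some elementary component of $D$ is not negative definite. In that case $F$ can be chosen on this component.\\
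3. If $U$ is not special, the non-hyperbolic curves of $D$ have a negative definite intersection matrix.
\end{lm}
\pf For 1., take for $F$ a linear curve of square $\ge0$, or $2C+C_1+C_2$ for a fork with $C^2\ge-1$.

Now let the completion be admissible. In a hyperbolic component, the non-hyperbolic curves form diagrams of types $A$ and $D$ with all squares $\le-2$. They are therefore negative definite. Hence 3.\ will follow from 1.\ and 2.

To prove 2., we may consider divisors $F=\sum f_CC$ supported on one connected component, which is not a chain. We use Fujita's bark \cite{Fu}. This is the $\Q$-divisor $B$ supported on the twigs such that $B\cdot C=(K+D)\cdot C$ for every curve $C$ in a twig. It is effective, and its coefficient at the attached end of $T$ is $1/d(T)$. Consequently
$$(K+D)\cdot F=B\cdot F-\sum_{C\ \text{non-linear}}f_C\,\chi(C)\ .\eqno(1)$$
If $F\neq0$ is effective and nef, and lies on a hyperbolic component, then it contains a hyperbolic curve, since $F^2\ge0$. So (1) is positive.

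Conversely, take an elementary component which is not negative definite, and contract its twigs. By the Perron--Frobenius theorem, the remaining curves have a positive combination which is nef. Its pull-back $F$ satisfies $B\cdot F=0$, so (1) is $\le0$.
\qed

\section{The links at infinity}

The plumbing cuts $M$ along tori, one for each node of $D$, into circle bundles which we call {\sl blocks}. The block of $C$ has a base of Euler characteristic $2-2g(C)-\beta(C)$, and its fibres bound discs normal to $C$. Regular fibres of a fibration will always be framed by the nearby fibres.

We use the following facts about oriented 3-manifolds \cite{Ja}, \cite{Sc}, \cite{BO}. The JSJ decomposition is unique up to isotopy. So is the fibration of a Seifert manifold whose base orbifold has negative Euler characteristic. The twisted interval bundle over the Klein bottle has exactly two fibrations: one over the disc with two cone points of order 2, and one over the M\"obius band. The method of this section is that of Waldhausen \cite{Wa} and Neumann \cite{Ne}.

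Let the completion be admissible. The link of an elementary component is a lens space, a torus bundle, a Seifert manifold over a non-hyperbolic orbifold, or a union of two twisted interval bundles. Its fundamental group is virtually solvable.

Cut the link of a hyperbolic component along one torus in each bridge. This gives Seifert pieces $M_C$, indexed by the non-linear curves. The twigs provide the singular fibres, and the base orbifold of $M_C$ has Euler characteristic $\chi(C)\le0$.

\begin{lm}\label{jsj}
The link of a hyperbolic component is irreducible and aspherical, its fundamental group is not virtually solvable, and the $M_C$ are its JSJ pieces.
\end{lm}
\pf The pieces are aspherical with incompressible boundary, none is a thickened torus, and one has a hyperbolic base. It remains to see that no fibrations match across a bridge $C_1,\dots,C_k$. Up to sign, the intersection number of the fibres on the two sides is the determinant of the bridge, which is not zero. If one side is a fork with centre $C$, and we use its fibration over the M\"obius band, we get instead the determinant of the chain with weights $C^2+1,C_1^2,\dots,C_k^2$. This chain is negative definite, because $C^2+1\le-1$ and $C_j^2\le-2$.
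\qed

\begin{lm}\label{fibres}
Let $M_0$ be the link of a hyperbolic component. Suppose that $M_0$ is also cut along tori, in any way, into circle bundles $B_j$. Choose one regular fibre in each $M_C$ with $C$ hyperbolic. The resulting framed link is isotopic to a union of fibres of bundles $B_j$ whose bases have negative Euler characteristic.
\end{lm}
\pf Call a Seifert piece {\sl negative} if its base orbifold has negative Euler characteristic. Consider the decompositions of $M_0$ into Seifert pieces in which every negative piece contains, as a fibred subset, a neighbourhood of a fibre of a negative $B_j$. The $B_j$ themselves form such a decomposition. Take one with the fewest tori.

The fibrations do not match along any torus, even after we refibre pieces which are not negative. Otherwise we could delete that torus. Since Euler characteristics add, the new piece would be negative only if one of its parts was. In particular no piece is a thickened torus, as $M_0$ is not a torus bundle.

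Suppose that a piece $T$ is a solid torus. Then its meridian must be the fibre of the adjacent piece $Z$. Vertical annuli in $Z$ with boundary on $T$ close up to spheres. These exhibit $Z\cup T$ as a connected sum of lens spaces, copies of $S^1\times S^2$, and one solid torus for each remaining boundary torus of $Z$. Since $M_0$ is irreducible and aspherical, only the solid tori occur, the spheres separate $M_0$, and all but one of the resulting summands of $M_0$ are 3-spheres. Hence one of the remaining boundary tori of $Z$ bounds a solid torus containing $Z\cup T$. Taking it as a single piece lowers the number of tori, a contradiction.

Our decomposition is therefore the JSJ decomposition. The lemma follows from Lemma \ref{jsj} and the uniqueness statements above.
\qed

\begin{pr}\label{extend}
Let $(X,D)$ and $(X',D')$ be minimal completions of $U$ and $U'$, where $U$ is not special. Let $h:M\to M'$ be a diffeomorphism, and put $X'':=U^c\cup_hN'$. Suppose that the identity of $N'$ extends to an orientation-preserving homotopy equivalence $X'\to X''$. Then $U'$ is not special, and $h$ extends to a diffeomorphism $(N,D)\to(N',D')$.
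\end{pr}
\pf The completion $(X,D)$ is admissible by Lemma \ref{structure}.
\medskip

1. {\sl $U'$ is not special.} Let $W\subset X$ be the union of $U^c$ and one thickened normal disc for each hyperbolic curve of $D$. By Lemma \ref{structure}.3 there is a class $x\in H_2(X,\Z)$ with $x^2>0$ which is orthogonal to all non-hyperbolic curves. Represent it by a surface transverse to $D$. Remove the intersections with the non-hyperbolic curves by tubing, and slide the other intersections into the chosen discs. This shows that $x$ comes from $H_2(W,\Z)$.

Suppose that $U'$ is special. Take $F$ as in Lemma \ref{structure}.1 or \ref{structure}.2, supported on the connected component $D_0'$. Let $D_0\subset D$ be the component corresponding to it under $h$.

Assume first that $K'\cdot F<0$. Then $X'$ is birationally ruled, so $b_2^+(X'')=1$. Apply Lemma \ref{fibres} to the link of each hyperbolic component of $D$, taking for the $B_j$ the blocks of $D'$. If $F$ is supported on a fork, first merge its three blocks into one circle bundle over the M\"obius band. No negative $B_j$ then belongs to a component of $F$. This is clear for a linear curve or a fork. In the case of Lemma \ref{structure}.2 it holds because $D_0$ is elementary, by Lemma \ref{jsj}, so that this link is not used.

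Thus, after an isotopy, the framed attaching circles of $W$ bound disjoint normal discs in $N'$ which avoid $F$. So $W$ embeds in $X''\setminus F$, preserving orientation. In $X''$ we now have
$$x^2>0\ ,\qquad x\cdot F=0\ ,\qquad F^2\ge0\ ,$$
and $F$ is not a torsion class. This contradicts $b_2^+(X'')=1$.

Assume next that $K'\cdot F\ge0$. Then $D'\cdot F=0$, so $D_0'$ is elementary, semi-definite and degenerate. It is an elliptic curve or a star with Euler number $0$, or it has one of Kodaira's types $I_n$, $I_n^*$ with $n\geq 1$. The link of $I_n$ is the circle bundle of Euler number $+n$ over the torus \cite{Ne}, and the link of $I_n^*$ is doubly covered by that of $I_{2n}$. So the link of $D'_0$ is flat, or modelled on $S^2\times\mathbb R$, or a Nil manifold with positive Euler number.

On the other hand $D_0$ is elementary, hence negative definite. Its link is therefore spherical, or a Sol manifold, or a Nil manifold with negative Euler number \cite{Ne}. The two lists have no oriented manifold in common.
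\medskip

2. {\sl $h$ is isotopic to a map preserving the blocks and their fibrations.} Both completions are now admissible, and $h$ matches elementary components with elementary ones. These are negative definite. An isolated $(-1)$-curve can only correspond to another one \cite{Mu1}, and then Cerf's theorem applies \cite{Ce}. The other elementary components are minimal normal crossing resolutions of normal singularities. For these, the oriented link determines the plumbing structure up to isotopy, by Popescu-Pampu's refinement \cite[\S9]{PP} of Neumann's theorem.

On the link of a hyperbolic component, Lemma \ref{jsj} lets us assume that $h$ maps the pieces $M_C$ fibrewise to the corresponding pieces of $M'$. We may also assume that it matches the solid tori of the twigs and the thickened tori of the bridges. Let $C_1,\dots,C_k$ be a twig or a bridge starting at $C_0$, and let $v_j\in H_1(T^2,\Z)$ be the fibre of the block of $C_j$. Let $v_{k+1}$ be the fibre at the far end of the bridge, or the meridian of the solid torus of the twig. Then
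$$v_{j-1}+v_{j+1}=-C_j^2\,v_j\ ,\qquad \det(v_j,v_{j+1})=1\ ,$$
for an orientation of $T^2$ determined by that of $M$ and the direction of the chain.

Since $C_j^2\le-2$, the $v_j$ lie in the strictly convex sector spanned by $v_0$ and $v_{k+1}$. They are the lattice points on the compact edges of the convex hull of the non-zero lattice points of this sector \cite[\S4]{PP}. Now $h$ preserves the two extreme vectors up to sign, and the two signs agree because $h$ preserves orientation. Hence $h$ carries all the $v_j$ to the corresponding vectors for $D'$, up to this common sign. Making $h$ linear on the parallel tori proves the claim.
\medskip

3. After a further isotopy, $h$ is linear near the plumbing tori and isometric on the fibres of each block. It then extends radially over the disc bundles which make up $N$, and carries $D$ to $D'$.
\qed

\section{Monopoles and invertible cobordisms}

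A diffeomorphism of open surfaces need not extend to their cores. The discrepancy is a cobordism.

\begin{lm}\label{cobordism}
Let $U$ and $U'$ be diffeomorphic smooth surfaces. Then their links are diffeomorphic. If $U$ is not special, then neither is $U'$, and minimal completions satisfy
$$X=U^c\cup N\ ,\qquad X'\cong U^c\cup R\cup N\ .$$
Here $R$ is an invertible cobordism from $M$ to itself, whose induced homotopy equivalence is homotopic to the identity. In particular $X$ and $X'$ are homotopy equivalent.
\end{lm}
\pf Identify $U$ with $U'$, and choose copies of the two cores which are alternately nested. Any two consecutive regions between their boundaries form a product. So $U'^c=U^c\cup R$, where $R$ is an invertible cobordism, and hence an $h$-cobordism \cite{HJ}.

An $h$-cobordism between closed oriented 3-manifolds induces a simple homotopy equivalence, and this is homotopic to a diffeomorphism $h:M\to M'$. These are theorems of Kwasik--Schultz \cite{KS} and Turaev \cite{Tu}; their hypothesis of geometrization is satisfied by graph manifolds (see also \cite{HJ}). Mapping $R$ to the mapping cylinder of $h$ gives a homotopy equivalence $X'\to U^c\cup_hN'$ which is the identity on $N'$. Now apply Proposition \ref{extend}.
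\qed

A rational homology sphere is an {\sl L-space} if its reduced monopole Floer homology with coefficients in $\Z/2$ vanishes. In every $\Spinc$-structure and every degree, its Floer groups then have dimension at most one \cite{KM}. Links of rational singularities are L-spaces, by N\'emethi's theorem \cite{Nem} and the isomorphism of Heegaard and monopole Floer homology \cite{KLT}.

We use only the mod 2 Seiberg--Witten invariants defined by moduli spaces of dimension 0. When $b_2^+=1$, a component of the positive cone is fixed, and there are two invariants, one for each side of the wall in the space of perturbations \cite{OT2}. The next argument is familiar from the theory of rational blow downs \cite{FS}.

\begin{lm}\label{gluing}
In Lemma \ref{cobordism}, suppose that $U$ is not special and that its links are L-spaces. Then the $\Spinc$-structures of $X$ and $X'$ correspond bijectively, compatibly with the isometry $H^2(X,\Q)\cong H^2(X',\Q)$, and corresponding structures have the same invariants.
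\end{lm}
\pf The cobordism $R$ acts trivially on $H_1(M)$, and it preserves the quadratic refinement of the linking form attached to a $\Spinc$-structure. On a rational homology sphere this refinement determines the structure. So $R$ acts trivially on the $\Spinc$-structures of $M$. On both $X$ and $X'$, a $\Spinc$-structure is therefore a pair of structures on $U^c$ and $N$ which agree on $M$.

Insert the components of $R$ one at a time. We must compare closed manifolds $Z_1\cup Z_2$ and $Z_1\cup R_0\cup Z_2$, cut along a single link $M_0$. We may assume $b_2^+(Z_1)>0$. Give $Z_1$ a cylindrical end and a perturbation without reducible solutions. If the closed manifolds have $b_2^+=1$, take it on the prescribed side of the wall.

Counting solutions on $Z_1$ defines a Floer homology class $\psi_1$ of $M_0$, and $Z_2$ defines a class $\psi_2$ in the dual group. By the gluing theorem \cite[\S\S26--27]{KM}, the two invariants are
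$$\langle\psi_1,\psi_2\rangle\qquad\text{and}\qquad\langle (R_0)_*\psi_1,\psi_2\rangle\ .$$
If $b_2^+(Z_1)=1$, the class $\psi_1$ can depend on the perturbation, but we use the same perturbation in both counts. The map $(R_0)_*$ is an isomorphism, since $R_0$ is invertible. It has degree zero, since $R_0$ is a homology cobordism. The graded pieces have dimension at most one over $\Z/2$, so it is the identity.
\qed

The last ingredient adapts the device of \cite[\S4]{OT}, where the inequalities for two classes with opposite exceptional parts are added.

\begin{lm}\label{kodaira}
Two smooth projective surfaces $X$, $X'$ whose invariants correspond as in Lemma \ref{gluing} have the same Kodaira dimension.
\end{lm}
\pf Identify the rational cohomology groups in degree 2. Replacing $X'$ by its complex conjugate preserves the orientation and the Kodaira dimension, and changes the sign of the K\"ahler cone. So if $b_2^+=1$, we may assume that the K\"ahler classes of both surfaces lie in the same component of the positive cone.

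On a K\"ahler surface, the monopoles with Chern class $2A-K$, for a large perturbation along the K\"ahler form, correspond to effective divisors in the class $A$ \cite{OT}, \cite{OT2}. We use the invariants defined by such perturbations.

By symmetry it suffices to show $\kod X'\ge\kod X$ when $\kod X\ge0$. Write $K=P+E$, where $P$ is the pull-back of the canonical class of the minimal model. The invariants of $X$ for $A=0$ and $A=E$ are odd \cite{OT}, \cite{FM}, \cite{Br}. The Chern classes in question are $-P-E$ and $-P+E$. Hence $K'-P-E$ and $K'-P+E$ are classes of effective divisors on $X'$, and so is their sum $2(K'-P)$.

In particular $P$ is an algebraic class on $X'$, with $P^2\ge0$. We may assume that it lies in the closed positive cone containing the ample classes of $X'$. This has been arranged if $b_2^+=1$, and otherwise we are still free to conjugate $X'$. Then
$$K'\cdot H\ \ge\ P\cdot H\ \ge\ 0\qquad\text{for every nef class $H$ on $X'$}\ ,$$
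so $\kod X'\ge0$. If $\kod X\ge1$, then $P\ne0$. By the Hodge index theorem $K'\cdot H>0$ for every nef and big $H$, which excludes $\kod X'=0$. If $\kod X=2$, then $P^2>0$. So $K'\cdot H>0$ for every nef $H\ne0$, which excludes $\kod X'=1$.
\qed

\section{Rationality of open and singular surfaces}

Friedman and Qin \cite{FQ} proved the smooth invariance of rationality for compact surfaces with Donaldson polynomials, after Pidstrigach and Tyurin had treated minimal surfaces of general type. Okonek and Teleman \cite{OT} gave a proof with monopoles. Brussee \cite{Br} and Friedman and Morgan \cite{FM} extended the result to all plurigenera. For open surfaces, Gurjar and Shastri \cite{GS} showed that a surface with the homology of $\C^2$ is rational. The projective case of the theorem of \cite{FQ}, \cite{OT} is the case $D=\emptyset$ of each of the next two results.

\begin{thm}\label{A}
Let $U$ and $U'$ be diffeomorphic smooth surfaces, and suppose that the links of one of them are L-spaces. Then their completions have the same Kodaira dimension, and $U$ is rational iff $U'$ is.

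In particular, let $V'$ be a rational projective surface with rational singularities. Every normal surface whose smooth locus is diffeomorphic to that of $V'$ is rational.
\end{thm}
\pf By Lemma \ref{cobordism} the two surfaces have the same links, and either both are special or neither is. If both are special, then both are rational by Lemma \ref{special}, because $b_1(M)=0$.

If neither is special, the minimal completions are homotopy equivalent. They have the same Kodaira dimension by Lemmas \ref{gluing} and \ref{kodaira}. A smooth projective surface is rational iff $\kod=-\infty$ and $b_1=0$, so the theorem follows.
\qed

\begin{thm}\label{B}
Let $U$ and $U'$ be smooth surfaces with diffeomorphic cores.\\
1. If one of them is not special, the diffeomorphism extends to a diffeomorphism $(X,D)\to(X',D')$ of minimal completions. In particular $X$ and $X'$ have the same irregularity and the same plurigenera.\\
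2. If $U'$ is rational, then $U$ is rational, unless both surfaces are special and $U$ is of type {\rm (a)} or {\rm (b)} of Lemma \ref{special}.\\
3. In particular, rationality of $U'$ implies rationality of $U$ in each of these cases: one of the surfaces is of logarithmic general type; the links are rational homology spheres; $U$ is affine with $b_1(U)\le1$.
\end{thm}
\pf For 1., we may assume that $U$ is not special. Let $h$ be the restriction of the diffeomorphism to the boundary. Then $U^c\cup_hN'\cong X'$, so Proposition \ref{extend} gives the extension. The plurigenera agree by \cite{Br}, \cite{FM}.

Statement 2.\ follows from 1., Castelnuovo's criterion and Lemma \ref{special}.

For 3., recall that surfaces of logarithmic general type are not special, and that irrational special surfaces have $b_1(M)>0$. In type (a) we have $b_1(U)\ge b_1(X)\ge2$. In type (b) the surface contains complete curves, so it is not affine.
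\qed

Every projective variety has a canonical PL structure, given by its semi-algebraic triangulations \cite{Sh}.

\begin{co}\label{C}
Let $V$ and $V'$ be PL homeomorphic projective surfaces with arbitrary singularities. Then their desingularizations have the same irregularity and the same plurigenera. In particular $V$ is rational iff $V'$ is.
\end{co}
\pf The normalization of $V$ is obtained from a triangulation by separating the local branches, i.e.\ by gluing the 4-simplices only along their common 3-faces. So the homeomorphism lifts, and we may assume that $V$ and $V'$ are normal.

By Mumford's theorem \cite{Mu1}, the singular points are then exactly the points whose links are not spheres. Removing open regular neighbourhoods of these points leaves PL homeomorphic manifolds, which triangulate the cores of the two smooth loci \cite{Sh}. In dimension four, PL homeomorphic smooth manifolds are diffeomorphic \cite{Ce}. The smooth loci are not special, since exceptional curves are negative definite. Now apply Theorem \ref{B}.1.
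\qed

\noindent{\bf Examples:} Both exceptions in Theorem \ref{B} occur, and the orientation matters.

1. Let $\Gamma$ be an elliptic curve minus a point, and let $\Gamma'$ be $\PP^1$ minus three points. The cores of $\C^*\times\Gamma$ and $\C^*\times\Gamma'$ are both the product of $S^1$ with a handlebody of genus 2. Both surfaces are affine, and only the second is rational.

2. Let $X'$ be a rational elliptic surface with one double fibre. Let $X$ be the Dolgachev surface obtained from it by a logarithmic transformation of order 3 along a smooth fibre. The complements of the old and the new fibre have the same core, and $\kod X=1$.

3. Let $G=SL_2(\mathcal O)$, where $\mathcal O$ is the ring of integers of $\Q(\sqrt{21})$, and let $\mathbb H^\pm$ be the two half planes. The map $(z_1,z_2)\mapsto(z_1,\bar z_2)$ identifies $(\mathbb H^+\times\mathbb H^+)/G$ with $(\mathbb H^+\times\mathbb H^-)/G$, reversing the orientation. It identifies the cores of the smooth loci, and hence also the normal compactifications, which are obtained by coning off the links. The first surface is rational, and the second is birational to a K3 surface \cite[Ch.~VII]{vG}, \cite{EK}.
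\bigskip

\noindent{\bf Remark:} One would like to have Theorem \ref{B}.2 for all diffeomorphisms of the open manifolds, with no hypothesis on the links. We have not proved this. Lemma \ref{cobordism} shows what a counterexample would involve. Its minimal completion would be an irrational surface with the homotopy type of a rational one. Moreover, by Theorem \ref{B}, some component of $R$ would be an invertible smooth $s$-cobordism from a graph manifold to itself which is not a product.

\end{document}
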